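\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Discretization error of stochastic integrals: a short proof]
{A Short Proof of the Central Limit Theorem for
Discretization Error of Stochastic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Condition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sumg}{\sideset{}{'}\sum_j}

\begin{document}
\begin{abstract}
A short, self-contained proof is given of Fukasawa's central limit theorem
for Riemann sums of stochastic integrals along general stopping time
partitions. The twelfth moment condition of the original statement is
removed, and so is the requirement that one of two supplementary hypotheses
hold. The lower bounds for the asymptotic conditional variance are recovered
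as a corollary.
\end{abstract}
\maketitle

\section{Introduction}
This note is concerned with the error process
\begin{equation}\label{defz}
Z^n_t=\int_0^tX_s\,\dd Y_s-\sum_{j=0}^\infty
X_{\tau^n_j}(Y_{\tau^n_{j+1}\wedge t}-Y_{\tau^n_j\wedge t}),
\qquad t\in[0,T),
\end{equation}
where $T\in(0,\infty]$, $X$ and $Y$ are real continuous semimartingales,
and the $\tau^n_j$ are stopping times such that, almost surely,
\begin{equation}\label{tau}
0=\tau^n_0<\tau^n_1<\cdots,\qquad \tau^n_j\uparrow T\quad(j\to\infty).
\end{equation}
For equidistant partitions, the limit law of the rescaled error goes back to
Rootz\'en~\cite{R}; see also Jacod and Protter~\cite{JP} and Hayashi and
Mykland~\cite{HM}. Fukasawa~\cite[Theorem~2.6]{F} found it for partitions
restricted only through conditional moments of martingale increments. This
class includes hitting time schemes, and the limit may then have a bias.
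Later, Lindberg and Rootz\'en~\cite{LR} treated multidimensional integrals,
with explicit limits for grids whose step sizes are known in advance.
Fukasawa and Ob\l\'oj~\cite{FO} treated symmetric stopping time schemes for
Brownian equations, and Cai, Fukasawa, Rosenbaum and Tankov~\cite{CFRT}
treated moving barriers for It\^o processes with continuous coefficients.
These works do not contain Fukasawa's theorem, and the original proof is the
only one we know at its level of generality. That proof distinguishes two
cases, approximates four coefficient processes one after another, and uses
conditional moments up to order twelve.

We give a shorter proof, based on two observations. First, the intervals on
which the conditional sixth moment is too large can be discarded, because
they are recognized at their left end points. After that, every estimate is
an ordinary $L^p$ estimate for one finite measure. Second, the error made in
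freezing the coefficients of $X$ need only be bounded in $L^4$ and small in
$L^{4/3}$, and a single application of H\"older's inequality gives both.
Drift and martingale part are handled together, there are no cases, and no
moment beyond the sixth appears. The theorem is therefore obtained under
weaker hypotheses than in \cite{F}.

Several ingredients are borrowed. The reduction to the convergence of two
brackets, the identity (\ref{ito}), the Cauchy--Schwarz bound for the drift
and the approximation by left-continuous processes all occur in \cite{F};
for the reduction see also \cite[Proposition~2.1]{CFRT}. Steps c) and d)
below adapt the ideas of Lemmas~2.8 and~2.4 of \cite{LR}, respectively.
As in \cite{F}, the last step is the stable convergence criterion of
Rootz\'en~\cite{R} and Jacod~\cite{J}.

Section~2 contains the statements and the proof of the theorem, which is all
in Section~\ref{proofs}. Section~3 derives the lower bounds of \cite{F}.
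The criterion, which \cite{F} quotes, is proved in Appendix~A for
completeness. Appendix~B gives a brief proof of a moment inequality that is
needed only for the lower bounds.

\section{Central Limit Theorem}
\subsection{Notation and conditions}
We work on a filtered probability space
$(\Omega,\mathcal F,\{\mathcal F_t\},P)$ under the usual conditions, and
write $H\cdot S$ for $\int_0^\cdot H\,\dd S$. Convergence in probability,
uniformly on compact subsets of $[0,T)$, is abbreviated ucp. Random elements
$F^n$ of a Polish space converge $\mathcal F$-stably to $F$, defined on an
extension of the probability space, if $E[\eta f(F^n)]\to E[\eta f(F)]$ for
all bounded $\mathcal F$-measurable $\eta$ and bounded continuous $f$. In
that case they converge in law jointly with any sequence that converges in
probability.

Fix a continuous local martingale $M$, put $A=\langle M\rangle$, and assume
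$E[A_T^3]<\infty$. Let $\mathcal P_0$ be the class of locally bounded
left-continuous adapted processes, and $\mathcal P^2_M$ the class of
predictable $H$ with $H^2\cdot A_t<\infty$ a.s.\ for all $t<T$.

\begin{assu}\label{YN}
On $[0,T)$,
\[
X=X_0+\psi\cdot A+\gamma\cdot M,\qquad Y=Y_0+\varphi\cdot A+M^Y,\qquad
\langle M^Y\rangle=\kappa\cdot A,
\]
where $\psi,\varphi,\kappa\in\mathcal P^2_M$, $\gamma$ is predictable and
locally bounded, and $M^Y$ is a continuous local martingale.
\end{assu}

From now on the index $n$ is omitted from quantities indexed by $j$. Put
$N^n_t=\max\{j;\tau_j\le t\}$, $\xi_j=M_{\tau_{j+1}}-M_{\tau_j}$ and
\[
G^{(1)}_j=E[\,|\xi_j|\mid\mathcal F_{\tau_j}],\qquad
G^{(k)}_j=E[\xi_j^k\mid\mathcal F_{\tau_j}]\quad(2\le k\le6).
\]
Where $G^{(2)}_j=0$, both $M$ and $A$ are constant on $[\tau_j,\tau_{j+1}]$
and all the $G^{(k)}_j$ vanish. Conditions on ratios with denominator
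$G^{(2)}_j$ are imposed only where it is positive.

\begin{assu}\label{gs}
There are positive numbers $\epsilon_n\to0$ and $a,b\in\mathcal P_0$ such
that, for each $t<T$, uniformly in $j\le N^n_t$,
\[
\frac{G^{(3)}_j}{\epsilon_nG^{(2)}_j}=b_{\tau_j}+o_p(1),\qquad
\frac{G^{(4)}_j}{\epsilon_n^2G^{(2)}_j}=a^2_{\tau_j}+o_p(1),\qquad
\frac{G^{(6)}_j}{\epsilon_n^4G^{(2)}_j}=O_p(1).
\]
\end{assu}

\subsection{Main results}
\begin{thm}\label{main}
Under Conditions~\ref{YN} and~\ref{gs}, $Z^n/\epsilon_n$ converges
$\mathcal F$-stably in $C[0,T)$ to
\[
Z=\frac13(b\gamma)\cdot Y+\frac1{\sqrt6}(c\gamma)\cdot Y',\qquad
c^2=a^2-\frac23b^2,\qquad Y'=W_{\langle Y\rangle},
\]
where $W$ is a standard Brownian motion independent of $\mathcal F$.
\end{thm}

Theorem~2.6 of \cite{F} has the same conclusion. It assumes in addition that
$E[A_T^6]<\infty$, that the conditional twelfth moments satisfy
$G^{(12)}_j/G^{(2)}_j=o_p(\epsilon_n^8)$ uniformly, and that either
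$\gamma\equiv1$ or
\[
E\Bigl[\sum_j(A_{\tau_{j+1}\wedge t}-A_{\tau_j\wedge t})^k\Bigr]
=O(\epsilon_n^{2(k-1)}),\qquad k=1,\dots,5,\quad t<T.
\]

The conditional variance of $Z_t$ given $\mathcal F$ is $V_t$, where
$V=\frac16(c\gamma)^2\cdot\langle Y\rangle$. The following corollary contains
Theorems~2.7 and~2.8 of \cite{F}.

\begin{cor}\label{bounds}
Assume Conditions~\ref{YN} and~\ref{gs}. Below, $o_p(1)$ is uniform in
$j\le N^n_t$ for each $t<T$, and stable convergence is in $D[0,T)$.

{\rm(i)} Suppose that
$\epsilon_nG^{(1)}_j/G^{(2)}_j=\zeta_{\tau_j}+o_p(1)$ with
$\zeta,\zeta^{-1}\in\mathcal P_0$. For $u\in\mathcal P_0$, put
$R^n_t=\sum_j|u_{\tau_j}||M_{\tau_{j+1}\wedge t}-M_{\tau_j\wedge t}|$. Then
$\epsilon_nR^n\to R=(|u|\zeta)\cdot A$ ucp, $R^nZ^n\to RZ$ stably, and
\[
R_t^2V_t\ge\tfrac16\bigl\{(|u\gamma|^{2/3}\kappa^{1/3})\cdot A_t\bigr\}^3
\quad\text{a.s.}
\]

{\rm(ii)} Suppose that $G^{(2)}_j/\epsilon_n^2=q^2_{\tau_j}+o_p(1)$ with
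$q,q^{-1}\in\mathcal P_0$. Then $\epsilon_n^2N^n\to N=q^{-2}\cdot A$ ucp,
$\sqrt{N^n}Z^n\to\sqrt NZ$ stably, and
\[
N_tV_t\ge\tfrac16\bigl\{(|\gamma|\sqrt\kappa)\cdot A_t\bigr\}^2
\quad\text{a.s.}
\]
\end{cor}

\subsection{Proof of Theorem~\ref{main}}\label{proofs}
Let $\mu$ be the finite measure $P(\dd\omega)\,\dd A_s(\omega)$ on the
predictable $\sigma$-field of $\Omega\times(0,T)$, and let $\|\cdot\|_p$ be
the norm of $L^p(\mu)$. The indicators $1_{(0,\sigma]}$, for stopping times
$\sigma\le T$, are closed under products and generate this $\sigma$-field.
Hence their span is dense in $L^2(\mu)$.

We call $I_j=(\tau_j,\tau_{j+1}]$ a \emph{cell}, and put
$\Delta_j=A_{\tau_{j+1}}-A_{\tau_j}$ and $\delta_n=\sup_j\Delta_j$. For a
process $h$, let $\Pi_nh$ equal $h_{\tau_j}$ on $I_j$. Thus
\[
Z^n/\epsilon_n=U^n\cdot Y,\qquad U^n=(X-\Pi_nX)/\epsilon_n .
\]
Put $\theta_1=b/3$, $\theta_2=a^2/6$ and, with $0/0=0$,
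\[
\Theta^n_1=\frac{G^{(3)}_j}{3\epsilon_nG^{(2)}_j},\qquad
\Theta^n_2=\frac{G^{(4)}_j}{6\epsilon_n^2G^{(2)}_j}\qquad\text{on }I_j.
\]

Given $K>0$, call $I_j$ \emph{good} if
$G^{(6)}_j\le K\epsilon_n^4G^{(2)}_j$. This event belongs to
$\mathcal F_{\tau_j}$, so the indicator $\chi^n$ of the union of the good
cells is predictable. We write $\sum'$ for a sum over the good cells.
By Condition~\ref{gs}, for each $t<T$,
\begin{equation}\label{good}
\lim_{K\to\infty}\liminf_{n\to\infty}
P[\,I_j\text{ is good for all }j\le N^n_t\,]=1.
\end{equation}
Constants $C$ may depend on $K$ but not on $n$. The
Burkholder--Davis--Gundy and Doob inequalities, applied on each good cell,
give
\begin{equation}\label{cubes}
E\Bigl[\sumg\Delta_j^3\Bigr]\le CE\Bigl[\sumg G^{(6)}_j\Bigr]
\le C\epsilon_n^4E\Bigl[\sum_jG^{(2)}_j\Bigr]=C\epsilon_n^4E[A_T].
\end{equation}

\begin{lem}\label{mesh}
We have $E[\delta_n]\to0$, and $\Pi_nh\to h$ in $\mu$-measure for every
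left-continuous adapted $h$. Moreover $\Theta^n_k\to\theta_k$ in
$\mu$-measure for $k=1,2$.
\end{lem}
\noindent{\it Proof:}
On the event in (\ref{good}),
$\delta_n\le(\sum'\Delta_j^3)^{1/3}+A_T-A_t$. Let $n\to\infty$, then
$K\to\infty$, then $t\uparrow T$. By (\ref{cubes}), $\delta_n\to0$ in
probability, and hence in mean because $\delta_n\le A_T$.

Since $A$ is continuous, $\dd A$-almost every $s$ satisfies $A_r<A_s$ for
all $r<s$. The cell containing such an $s$ begins after $r$ as soon as
$\delta_n<A_s-A_r$. So $\Pi_nh\to h$ $\mu$-a.e.\ along every subsequence on
which $\delta_n\to0$ a.s., which proves the second claim. By
Condition~\ref{gs}, $\Theta^n_k-\Pi_n\theta_k\to0$ in measure on
$\Omega\times(0,t]$ for each $t<T$. As $\mu$ is finite, the last claim
follows. \hfill////

\medskip
Since $(G^{(3)}_j)^2\le G^{(2)}_jG^{(4)}_j$, the lemma shows that
$b^2\le a^2$ $\mu$-a.e., so $c$ is well defined.

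\begin{prop}\label{key}
For $k=1,2$ and $H\in\mathcal P^2_M$,
\[
((U^n)^kH)\cdot A\to(\theta_k\gamma^kH)\cdot A\quad\text{ucp}.
\]
\end{prop}
\noindent{\it Proof:}
Step a) \emph{Localization.} Fix $t<T$. Choose a stopping time $\sigma\le t$,
with $P[\sigma=t]$ as close to $1$ as we wish, such that $\gamma,a,b$ are
bounded on $(0,\sigma]$ and $(\psi^2+H^2)\cdot A_\sigma$ is bounded. Multiply
$\psi,\gamma,H$ by $1_{(0,\sigma]}$. This leaves $M$ and the partitions
untouched, and on $\{\sigma=t\}$ it changes nothing up to time $t$. So we may
assume that $\gamma$, $\theta_k\gamma^k$ and $\psi^2\cdot A_T$ are bounded
and that $H\in L^2(\mu)$. Put
\[
D_nS=\chi^n(S-\Pi_nS)/\epsilon_n,\qquad
\rho(g)=E\Bigl[\sup_{s<T}|g\cdot A_s|\Bigr].
\]
Then $\rho$ is a seminorm with $\rho(g)\le\|g\|_1$, and $D_nX=\chi^nU^n$.
By (\ref{good}) it is enough to prove, for each fixed $K$, that
\begin{equation}\label{goal}
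\rho\bigl(\{(D_nX)^k-\chi^n\theta_k\gamma^k\}H\bigr)\to0.
\end{equation}

Step b) \emph{Comparison of $X$ with $M$.} We claim that
\begin{equation}\label{compare}
\|D_nX\|_4+\|D_nM\|_4\le C,\qquad \|D_nX-\gamma D_nM\|_{4/3}\to0.
\end{equation}
For a continuous adapted $S$, put $S^*_j=\sup_{s\in I_j}|S_s-S_{\tau_j}|$.
H\"older's inequality and (\ref{cubes}) give
\begin{equation}\label{holder}
\|D_nS\|_p^p\le\epsilon_n^{-p}E\Bigl[\sumg(S^*_j)^p\Delta_j\Bigr]
\le C\epsilon_n^{4/3-p}E\Bigl[\sumg(S^*_j)^{3p/2}\Bigr]^{2/3}.
\end{equation}
For the drift of $X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{drift}
\{(\psi\cdot A)^*_j\}^2\le\Delta_j\int_{I_j}\psi^2\,\dd A\le C\Delta_j .
\end{equation}

Take first $p=4$ and $S=X$ or $S=M$. By (\ref{drift}) and the
Burkholder--Davis--Gundy inequality,
$E[\sum'(S^*_j)^6]\le CE[\sum'\Delta_j^3]\le C\epsilon_n^4$. The powers of
$\epsilon_n$ in (\ref{holder}) cancel, which proves the first claim.

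Take next $p=4/3$ and $S=X-(\Pi_nh)\cdot M$, where $h$ is bounded, adapted
and left-continuous. By (\ref{holder}), the first inequality in
(\ref{drift}) and Doob's inequality,
\[
\|D_nS\|_{4/3}^2\le CE\Bigl[\sum_j(S^*_j)^2\Bigr]
\le CE[\delta_n]+C\|\gamma-\Pi_nh\|_2^2,
\]
with $C$ independent of $h$. Since $\Pi_nh$ is constant on each cell,
\[
D_nX-\gamma D_nM=D_nS+(\Pi_nh-\gamma)D_nM,
\]
and the last term has $L^{4/3}$ norm at most
$\|\gamma-\Pi_nh\|_2\|D_nM\|_4$. By Lemma~\ref{mesh},
\[
\limsup_{n\to\infty}\|D_nX-\gamma D_nM\|_{4/3}\le C\|\gamma-h\|_2.
\]
Such processes $h$ are dense in $L^2(\mu)$, so (\ref{compare}) holds.

Step c) \emph{Averaging.} Put $f^n=(D_nM)^k-\chi^n\Theta^n_k$. H\"older's
inequality gives
$|G^{(k+2)}_j|\le(G^{(2)}_j)^{1-k/4}(G^{(6)}_j)^{k/4}$, so
$|\chi^n\Theta^n_k|\le K^{k/4}$. Together with (\ref{compare}), this shows
that $\|f^n\|_2\le C$. By It\^o's formula,
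\begin{equation}\label{ito}
E\Bigl[\int_{I_j}(M_s-M_{\tau_j})^l\,\dd A_s\Bigm|\mathcal F_{\tau_j}\Bigr]
=\binom{l+2}{2}^{-1}G^{(l+2)}_j,\qquad l=0,1,2;
\end{equation}
the stochastic integrals that occur are uniformly integrable martingales
because $E[A_T^3]<\infty$. Using (\ref{ito}) with $l=k$ and $l=0$, we see
that $\int_{I_j}f^n\,\dd A$ has conditional mean zero given
$\mathcal F_{\tau_j}$. Hence $\{f^n\cdot A_{\tau_j}\}_{j\ge0}$ is a
martingale. Its square function is at most $\sqrt{Q_n}$, where
\[
Q_n=\sum_j\Bigl(\int_{I_j}|f^n|\,\dd A\Bigr)^2
\le\delta_n\int_0^T(f^n)^2\,\dd A,
\]
and so is the oscillation of $f^n\cdot A$ within any cell. By Davis's
inequality~\cite{D}, the expected maximum modulus of a martingale started at
$0$ is at most a universal constant times its expected square function.
Therefore
\[
\rho(f^n)\le CE[\sqrt{Q_n}]\le CE[\delta_n]^{1/2}\|f^n\|_2\to0.
\]

Step d) \emph{Weights.} If $\|g^n\|_2\le C$ and $\rho(g^n)\to0$, then
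$\rho(g^nJ)\to0$ for every $J\in L^2(\mu)$. Indeed, the $J$ with this
property form a subspace, which is closed since
$\rho(g^nJ)\le C\|J\|_2$. It contains every $1_{(0,\sigma]}$ since
$\rho(g^n1_{(0,\sigma]})\le\rho(g^n)$. Now write
\[
(D_nX)^k-\chi^n\theta_k\gamma^k=\gamma^kf^n+r^n,\qquad
r^n=(D_nX)^k-(\gamma D_nM)^k+\chi^n\gamma^k(\Theta^n_k-\theta_k).
\]
By (\ref{compare}), $\|r^n\|_2\le C$. By (\ref{compare}), H\"older's
inequality with exponents $4/3$ and $4$, and Lemma~\ref{mesh} with bounded
convergence, $\|r^n\|_1\to0$. Taking $(g^n,J)=(f^n,\gamma^kH)$ and
$(g^n,J)=(r^n,H)$, we obtain (\ref{goal}). \hfill////

\medskip
\noindent{\it Proof of Theorem~\ref{main}:}
Put $\beta=b\gamma/3$ and $L^n=(U^n-\beta)\cdot M^Y$, so that
\[
Z^n/\epsilon_n=\beta\cdot Y+((U^n-\beta)\varphi)\cdot A+L^n.
\]
The processes $\varphi$, $\kappa$ and $\beta\kappa$ belong to
$\mathcal P^2_M$. By Proposition~\ref{key}, the middle term tends to $0$ ucp,
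and also, ucp,
\begin{align*}
\langle L^n,M^Y\rangle&=((U^n-\beta)\kappa)\cdot A\to0,\\
\langle L^n\rangle&=(\{(U^n)^2-2\beta U^n+\beta^2\}\kappa)\cdot A
\to\Bigl(\Bigl\{\frac{a^2}6-\frac{b^2}9\Bigr\}\gamma^2\kappa\Bigr)\cdot A=V.
\end{align*}
By Theorem~\ref{criterion}, $L^n\to W_V$ stably, and so
$Z^n/\epsilon_n\to\beta\cdot Y+W_V$ stably. Given $\mathcal F$, both $W_V$
and $6^{-1/2}(c\gamma)\cdot Y'$ are continuous centered Gaussian processes
with covariance $V_{s\wedge t}$. The limit is therefore $Z$. \hfill////

\section{Lower bounds}
\noindent{\it Proof of Corollary~\ref{bounds}:}
We first show that, for $h\in\mathcal P_0$ and $t<T$,
\begin{equation}\label{riemann}
\sum_{j\le N^n_t}(h_{\tau_j}+o_p(1))\,G^{(2)}_j\to h\cdot A_t
\quad\text{in probability}.
\end{equation}
The uniform $o_p(1)$ term can be dropped because $\sum_jG^{(2)}_j$ has mean
$E[A_T]$. By truncation we may take $h$ bounded. The sum of martingale
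differences $\sum_{j\le N^n_t}h_{\tau_j}(G^{(2)}_j-\Delta_j)$ has second
moment at most $CE[\delta_nA_T]\to0$. Finally,
$\sum_{j\le N^n_t}h_{\tau_j}\Delta_j$ is within $C\delta_n$ of
$(\Pi_nh)\cdot A_t$, which tends to $h\cdot A_t$ by Lemma~\ref{mesh}.

In case (ii), (\ref{riemann}) with $h=q^{-2}$ gives
$\epsilon_n^2(N^n_t+1)\to N_t$. In case (i), we may take $u$ bounded, and
(\ref{riemann}) with $h=|u|\zeta$ gives
$\epsilon_n\sum_{j\le N^n_t}|u_{\tau_j}|G^{(1)}_j\to R_t$. Replacing
$G^{(1)}_j$ by $|\xi_j|$ here adds a sum of martingale differences with
second moment at most $C\epsilon_n^2E[A_T]$. The resulting sum is increasing
in $t$ and is within $C\epsilon_n\sup_{s<T}|M_s-M_0|$ of $\epsilon_nR^n_t$.
In both cases monotonicity and the continuity of the limit make the
convergence ucp. The stable limits then follow from Theorem~\ref{main}.

Lemma~\ref{ks}, applied to the conditional law of $\xi_j$, and Jensen's
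inequality give, on $\{G^{(2)}_j>0\}$,
\[
\frac{G^{(4)}_j}{G^{(2)}_j}
-\frac34\Biggl(\frac{G^{(3)}_j}{G^{(2)}_j}\Biggr)^2
\ge\Biggl(\frac{G^{(2)}_j}{G^{(1)}_j}\Biggr)^2\ge G^{(2)}_j.
\]
Divide by $\epsilon_n^2$ and pass to the limit in $\mu$-measure by
Lemma~\ref{mesh}. As $c^2\ge a^2-\frac34b^2$, we get $\mu$-a.e.\ that
$c^2\ge\zeta^{-2}$ and $\zeta>0$ in case (i), and $c^2\ge q^2$ in case (ii).
The two bounds follow from H\"older's inequality and the factorizations
\[
|u\gamma|^{2/3}\kappa^{1/3}=(\zeta^{-2}\gamma^2\kappa)^{1/3}(|u|\zeta)^{2/3},
\qquad
|\gamma|\sqrt\kappa=(q^2\gamma^2\kappa)^{1/2}(q^{-2})^{1/2}.
\]
\hfill////

\appendix
\section{An auxiliary result}
The next theorem is due to Rootz\'en~\cite{R} for Brownian motion. In
general it is a special case of Jacod's theorem; see \cite{J} and
\cite[Theorem~IX.7.3]{JS}. The proof below is the classical argument with
exponential martingales, and no novelty is claimed for it.

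\begin{thm}\label{criterion}
Let $S$ be a continuous local martingale on $[0,T)$, and let
$L^n=g^n\cdot S$ with $g^n$ predictable and locally bounded. Suppose that
$\langle L^n,S\rangle\to0$ and $\langle L^n\rangle\to V$ ucp. Then
$L^n\to W_V$ $\mathcal F$-stably in $C[0,T)$, where $W$ is a standard
Brownian motion independent of $\mathcal F$.
\end{thm}
\noindent{\it Proof:}
We may take $S_0=0$ and work on a fixed interval $[0,t]$. Stop $S$ when
$\langle S\rangle+V$ reaches a large level $K$, and then stop $L^n$ when
$\langle L^n\rangle$ reaches $K+1$. The first change matters with small
probability, and the second with probability tending to $0$. So we may
assume that all brackets are bounded by a constant. Each $L^n$ is a Brownian
motion run with the clock $\langle L^n\rangle$, and these clocks converge
uniformly in probability. Hence $\{L^n\}$ is tight in $C[0,t]$.

For a real deterministic step function $f$, the processes
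\[
\mathcal E^n=\exp\bigl(if\cdot L^n+\tfrac12f^2\cdot\langle L^n\rangle\bigr)
=1+(if\mathcal E^ng^n)\cdot S
\]
are uniformly bounded, and tight in the uniform topology. For a stopping
time $\sigma\le t$,
\[
E[(\mathcal E^n_t-1)S_\sigma]
=iE\Bigl[\int_0^\sigma f\mathcal E^n\,\dd\langle L^n,S\rangle\Bigr]\to0.
\]
To see the convergence, note that the total variation of
$\langle L^n,S\rangle$ is bounded by a constant. By tightness and
boundedness, freezing $\mathcal E^n$ on a fine fixed grid changes the
expectation by an amount that is small uniformly in $n$. The frozen integral
is bounded by a constant times $\sup_{s\le t}|\langle L^n,S\rangle_s|$, which
tends to $0$ in mean.

By the It\^o isometry, $\mathcal E^n_t-1$ lies in the closed span of the
variables $S_\sigma$ in $L^2(P)$. Being bounded, it therefore tends to $0$
weakly in $L^2(P)$. For bounded $\mathcal F$-measurable $\eta$ we conclude
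that
\[
E[\eta e^{if\cdot L^n_t}]=E[\eta e^{-f^2\cdot V_t/2}\mathcal E^n_t]+o(1)
\to E[\eta e^{-f^2\cdot V_t/2}].
\]
This is stable convergence of the finite-dimensional distributions to those
of $W_V$, and tightness completes the proof. \hfill////

\section{A kurtosis-skewness inequality}
The following inequality is from \cite[Lemma~B.2]{F}, where it is proved by
decomposing a law into two-point laws and using a concavity argument. It
also follows from the factorization of a cubic.

\begin{lem}\label{ks}
Let $E[\xi]=0$ and $0<E[\xi^4]<\infty$. Put $m_1=E[|\xi|]$ and
$m_k=E[\xi^k]$ for $k=2,3,4$. Then
\[
m_4-\frac34\frac{m_3^2}{m_2}\ge\frac{m_2^3}{m_1^2}.
\]
\end{lem}
\noindent{\it Proof:}
With $\lambda=m_3/(2m_2)$ and $r=m_2/m_1$, the claim reads
$m_4\ge(3\lambda^2+r^2)m_2$. If $|\lambda|\ge r$, it follows from the
Cauchy--Schwarz inequality $m_4\ge m_3^2/m_2=4\lambda^2m_2$. Otherwise
$z=(\xi-\lambda)\operatorname{sgn}\xi$ satisfies $z\ge-r$, so that
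\[
0\le|\xi|(z-r)^2(z+2r)=\xi(\xi-\lambda)^3-3r^2\xi(\xi-\lambda)+2r^3|\xi|.
\]
The right-hand side has expectation $m_4-(3\lambda^2+r^2)m_2$. \hfill////

\begin{thebibliography}{99}
\bibitem{CFRT} J.~Cai, M.~Fukasawa, M.~Rosenbaum and P.~Tankov,
Optimal discretization of hedging strategies with directional views,
\emph{SIAM J. Financial Math.} 7 (2016), 34--69; arXiv:1407.4570.

\bibitem{D} B.~Davis,
On the integrability of the martingale square function,
\emph{Israel J. Math.} 8 (1970), 187--190.

\bibitem{F} M.~Fukasawa,
Discretization error of stochastic integrals,
\emph{Ann. Appl. Probab.} 21 (2011), 1436--1465.
Statement numbers refer to arXiv:1004.2107.

\bibitem{FO} M.~Fukasawa and J.~Ob\l\'oj,
Efficient discretisation of stochastic differential equations,
arXiv:1506.05680.

\bibitem{HM} T.~Hayashi and P.~A.~Mykland,
Evaluating hedging errors: an asymptotic approach,
\emph{Math. Finance} 15 (2005), 309--343.

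\bibitem{J} J.~Jacod,
On continuous conditional Gaussian martingales and stable convergence in law,
\emph{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. 1655,
Springer, 1997, 232--246.

\bibitem{JP} J.~Jacod and P.~Protter,
Asymptotic error distributions for the Euler method for stochastic
differential equations, \emph{Ann. Probab.} 26 (1998), 267--307.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev,
\emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{LR} C.~Lindberg and H.~Rootz\'en,
Error distributions for random grid approximations of multidimensional
stochastic integrals, \emph{Ann. Appl. Probab.} 23 (2013), 834--857.

\bibitem{R} H.~Rootz\'en,
Limit distributions for the error in approximations of stochastic integrals,
\emph{Ann. Probab.} 8 (1980), 241--251.
\end{thebibliography}
\end{document}
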